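# An elementary proof of the second derivative test for embeddings in $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky's second derivative test says that a three-dimensional normed space whose norm is flat to second order in one direction, along a complementary plane, is not isometric to a subspace of $L_p$, $0<p\le 2$. We deduce the test in a few lines from the concavity of a Gaussian average as a function of one variance. The proof needs no Fourier analysis, and it shows that one of the three original hypotheses is unnecessary. As an application, the Orlicz space $\ell_M^3$ does not embed isometrically in $L_p$, $0<p\le2$, whenever $M(t)=o(t^2)$ at zero.

## 1. Introduction

Schoenberg's problem of 1938 [13] amounts to deciding when $\ell_q^n$, $q>2$, is isometric to a subspace of $L_p$ with $0<p\le 2$. For $n\ge3$ this never happens. Koldobsky [6] traced the obstruction to the vanishing of a second derivative of the norm, and turned this into a general test. The purpose of this note is to give a simpler proof of his test.

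Let us recall where the difficulty lies. An isometric embedding of a space with basis $e_1,e_2,e_3$ in $L_p$ is given by functions $f_1,f_2,f_3\in L_p$ such that
$$\|x_1e_1+x_2e_2+x_3e_3\|^p=\int|x_1f_1+x_2f_2+x_3f_3|^p\qquad (x\in\mathbb R^3).\tag{1}$$
One would like to differentiate (1) twice in $x_1$, but this produces the exponent $p-2$, and the integral may diverge. In [6] the derivative is therefore taken in the sense of distributions and computed with the Radon and Fourier transforms.

We do not differentiate (1). We substitute for $x_1,x_2,x_3$ independent centered Gaussian variables with variances $s,1,1$ and take expectations. The right-hand side becomes a concave, strictly increasing function of $s\ge0$. If the norm is flat in the direction $e_1$, the left-hand side has slope zero at $s=0$. These two properties are incompatible, and we obtain the following.

**Theorem 1.** *Let $e_1,e_2,e_3$ be a basis of unit vectors in a real normed space $X$, and let $H=\operatorname{span}\{e_2,e_3\}$. For $y\in H$ and $t\in\mathbb R$ put $N_y(t)=\|y+te_1\|$. Assume that*

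*(i) for each non-zero $y\in H$, we have $N_y\in C^2(\mathbb R)$ and $N_y'(0)=N_y''(0)=0$;*

*(ii) for some constant $K$, we have $N_y''(t)\le K$ for all $t\in\mathbb R$ and all unit vectors $y\in H$.*

*Then there is no $p\in(0,2]$ for which $X$ is isometric to a subspace of $L_p$.*

Theorem 1 of [6] has the same conclusion under (i), (ii) and a third hypothesis: $N_y''(t)\to0$ as $t\to0$, uniformly over unit vectors $y\in H$. So the statement above contains it. In Section 3 we also remove the smoothness assumption from the application to Orlicz spaces given in [6].

Here is some background. By Bretagnolle, Dacunha-Castelle and Krivine [1], a space embeds in $L_p$, $0<p\le2$, exactly when $\exp(-\|x\|^p)$ is positive definite, which is the property Schoenberg asked about. Dor [2] settled his problem for $p\ge1$. The solution was completed by Misiewicz [12] for $q=\infty$ and by Koldobsky [5] for $2<q<\infty$, and Zastavnyi [14] soon found a different argument. Koldobsky and Lonke [10] published a short solution that also covers some Orlicz spaces and $q$-sums. For versions of the second derivative test for intersection bodies and for $p\le0$, see [7], [8, Theorem 4.19] and [9, Proposition 4]. The last of these still carries the uniformity hypothesis.

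The works closest to ours are [6] and [4], and our comparisons are with the arguments given there. Two ideas come from [6]: the use of a Gaussian weight that is narrow in the first variable, and the observation that the dimension enters through the local integrability of $\|y\|^{p-2}$ on a plane. Indeed, by the heat equation, the quantity estimated in [6] equals $2F'(1/n^2)$, where $F$ is the function defined in our proof. The Gaussian identity (5) below is classical. Kalton and Zymonopoulou [4] use it, also with one variance as a parameter, to study absolute direct sums. They recover the test for sums $Z\oplus_N\mathbb R$ by means of Mellin transforms and analytic continuation.

The step we add is to work with the chords of $F$ and bound them below by concavity. This removes the distributions and all the integral transforms. It treats every $p\in(0,2]$ at once, so the reduction to $p<1$ through the embedding of one $L_p$-space in another is not needed. Finally, the three-region estimate of [6, Lemma 1] gives way to one use of dominated convergence.

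## 2. Proof of the test

Fix $p\in(0,2]$, and let $X$ be as in Theorem 1. Let $g_1,g_2,g_3$ be independent standard Gaussian variables, and put $Y=g_2e_2+g_3e_3$. We first record three elementary facts.

**Remarks.** (a) Let $y\in H$ be a unit vector, and put $d(t)=\|y+te_1\|-1$. The function $d$ is convex and $d(0)=d'(0)=0$, so $d\ge0$. By Taylor's formula, (i) and (ii) give
$$0\le d(t)\le \tfrac12Kt^2\quad(t\in\mathbb R),\qquad d(t)=o(t^2)\quad(t\to0).\tag{2}$$
The hypotheses (i) and (ii) will be used only through (2).

(b) The triangle inequality gives $d(t)\le|t|$. Since $p\le2$,
$$0\le(1+d)^p-1\le 2d+d^2\le(K+1)t^2,$$
and $2d+d^2=o(t^2)$. By homogeneity, every non-zero $y\in H$ satisfies
$$0\le\|y+te_1\|^p-\|y\|^p\le(K+1)\,t^2\,\|y\|^{p-2}\qquad(t\in\mathbb R),\tag{3}$$
and for fixed $y$ the difference in (3) is $o(t^2)$ as $t\to0$.

(c) We have $\|Y\|\ge c\,(g_2^2+g_3^2)^{1/2}$ for some $c>0$. Since $0<p\le2$, polar coordinates give
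$$\mathbb E\|Y\|^{p-2}\le c^{p-2}\int_0^\infty r^{p-1}e^{-r^2/2}\,dr<\infty.$$

**Proof of Theorem 1.** Consider the finite function
$$F(s)=\mathbb E\,\|Y+\sqrt s\,g_1e_1\|^p,\qquad s\ge0.$$
By Remark (b), the random variable $\big(\|Y+\sqrt s\,g_1e_1\|^p-\|Y\|^p\big)/s$ tends to zero almost surely as $s\downarrow0$, and it lies between $0$ and $(K+1)g_1^2\|Y\|^{p-2}$. This bound is integrable, by independence and Remark (c). Dominated convergence gives
$$\lim_{s\downarrow0}\frac{F(s)-F(0)}{s}=0.\tag{4}$$

Suppose now that $X$ embeds isometrically in $L_p$, so that (1) holds. For real $a_1,a_2,a_3$, the sum $a_1g_1+a_2g_2+a_3g_3$ has the same distribution as $(a_1^2+a_2^2+a_3^2)^{1/2}g_1$. Hence, by Tonelli's theorem,
$$F(s)=\mathbb E|g_1|^p\int\big(sf_1^2+f_2^2+f_3^2\big)^{p/2}.\tag{5}$$
Thus $F$ is concave, because $p\le2$. Also $F(1)>F(0)$, because $f_1\ne0$ on a set of positive measure. It follows that
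$$\frac{F(s)-F(0)}{s}\ge F(1)-F(0)>0\qquad(0<s\le1),$$
which contradicts (4). $\qquad\blacksquare$

**Remark.** The dimension matters only in Remark (c). For a two-dimensional space we would take $Y=g_2e_2$, and $\mathbb E|g_2|^{p-2}$ is finite exactly when $p>1$. So in dimension two the same proof excludes embeddings in $L_p$ for $1<p\le2$. This range cannot be extended downwards, since every normed plane embeds in $L_p$ for $0<p\le1$ (see [3], [11]).

## 3. Application to Orlicz spaces

Let $M$ be an Orlicz function, that is, a convex non-decreasing function on $[0,\infty)$ that vanishes at $0$ and nowhere else. The norm of a non-zero vector $x$ in $\ell_M^n$ is the unique $\lambda>0$ with $\sum_kM(|x_k|/\lambda)=1$.

Theorem 2 of [6] assumes that $M\in C^2([0,\infty))$ and $M'(0)=M''(0)=0$, and its proof differentiates the norm implicitly twice. Since we need only (2), a weaker assumption suffices and no differentiation is required.

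**Theorem 2.** *If an Orlicz function $M$ satisfies $M(t)=o(t^2)$ as $t\downarrow0$, then there is no $p\in(0,2]$ for which $\ell_M^3$ is isometric to a subspace of $L_p$.*

**Proof.** Replacing $M(t)$ by $M(at)$, $a>0$, multiplies the norm by $a$. We may therefore assume that $M(1)=1$, so that the standard basis $e_1,e_2,e_3$ consists of unit vectors.

Let $y=y_2e_2+y_3e_3$ be a unit vector, and put $\lambda=\|y+te_1\|$. Monotonicity of $M$ gives $\lambda\ge1$, and convexity then gives $M(u/\lambda)\le M(u)/\lambda$ for all $u\ge0$. Hence
$$1=M\Big(\frac{|t|}{\lambda}\Big)+M\Big(\frac{|y_2|}{\lambda}\Big)+M\Big(\frac{|y_3|}{\lambda}\Big)\le\frac{M(|t|)+1}{\lambda}.$$
Together with the triangle inequality, this yields
$$0\le\|y+te_1\|-1\le\min\{M(|t|),|t|\}.$$
The right-hand side does not depend on $y$. It is $o(t^2)$ at zero and at most $|t|$ everywhere, so it is bounded by a constant multiple of $t^2$ on $\mathbb R$. Thus (2) holds, and the proof of Theorem 1 applies. $\qquad\blacksquare$

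The conclusion passes to every $\ell_M^n$ with $n\ge3$, since these spaces contain $\ell_M^3$. Taking $M(t)=t^q$ recovers the answer to Schoenberg's problem for $n\ge3$ and $2<q<\infty$.

## References

[1] J. Bretagnolle, D. Dacunha-Castelle and J. L. Krivine, *Lois stables et espaces $L_p$*, Ann. Inst. H. Poincaré Probab. Statist. **2** (1966), 231–259.

[2] L. Dor, *Potentials and isometric embeddings in $L_1$*, Israel J. Math. **24** (1976), 260–268.

[3] C. Herz, *A class of negative definite functions*, Proc. Amer. Math. Soc. **14** (1963), 670–676.

[4] N. J. Kalton and M. Zymonopoulou, *Positive definite distributions and normed spaces*, arXiv:1001.1412 (2010).

[5] A. Koldobsky, *The Schoenberg problem on positive-definite functions*, Algebra i Analiz **3** (1991), 78–85; translation in St. Petersburg Math. J. **3** (1992), 563–570.

[6] A. Koldobsky, *Second derivative test for isometric embeddings in $L_p$*, arXiv:math/9702211 (1997).

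[7] A. Koldobsky, *Second derivative test for intersection bodies*, Adv. Math. **136** (1998), 15–25.

[8] A. Koldobsky, *Fourier Analysis in Convex Geometry*, Amer. Math. Soc., Providence, RI, 2005.

[9] A. Koldobsky, *Positive definite functions and multidimensional versions of random variables*, arXiv:0903.1433 (2009).

[10] A. Koldobsky and Y. Lonke, *A short proof of Schoenberg's conjecture on positive definite functions*, Bull. London Math. Soc. **31** (1999), 693–699.

[11] J. Lindenstrauss, *On the extension of operators with finite dimensional range*, Illinois J. Math. **8** (1964), 488–499.

[12] J. Misiewicz, *Positive definite functions on $\ell_\infty$*, Statist. Probab. Lett. **8** (1989), 255–260.

[13] I. J. Schoenberg, *Metric spaces and positive definite functions*, Trans. Amer. Math. Soc. **44** (1938), 522–536.

[14] V. Zastavnyi, *Positive definite functions depending on the norm*, Russian J. Math. Phys. **1** (1993), 511–522.
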